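\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed,geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{question}{Question}
\newtheorem{open}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}

\title{Cliques Control the Radon Number of Bridged Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work compares the Radon number $r$ of a graph with its clique number $\omega$. Chepoi asked whether $r=O(\omega)$ for bridged graphs, for basis graphs of matroids, and for basis graphs of even $\Delta$-matroids. We answer all three parts of this question.

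Our main result is that every bridged graph satisfies $r\le\max\{\omega,10\}$, so that $r=\omega$ as soon as $\omega\ge10$. The proof is topological and relies on the asphericity of complexes of simplicial nonpositive curvature. For the two families of basis graphs, hypercubes give a negative answer. For matroids we show that this is the only obstruction: $r=\Theta(\omega+\log c)$ if there are $c$ nontrivial components, and $r=(1+o(1))\omega$ if the matroid is connected.

We also treat arbitrary graphs, where complete minors take the place of cliques. Duchet and Meyniel proved in 1983 that $r$ is at most twice the Hadwiger number. We replace the factor $2$ by $1+o(1)$, which is best possible.
\end{abstract}

\section{Introduction and Main Results}

Many theorems of geometry say that a configuration spread over a whole space can be detected near a single point. Dimension, for instance, is a local quantity, yet it dictates how distant convex sets can intersect. In a graph, the simplest local measure of dimension is the size of the largest clique. We study how far it governs the analogue of Radon's theorem.

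\subsection{Radon Numbers of Graphs}

All graphs are finite. A \emph{graph convexity} on a connected graph $G$ is a family of vertex sets, called \emph{convex}, which contains $\emptyset$ and $V(G)$, is closed under intersections, and whose nonempty members induce connected subgraphs. We write $\conv(S)$ for the smallest convex set containing $S$.

A vertex is \emph{between} $x$ and $y$ if it lies on a shortest path joining them. In the \emph{geodesic} convexity, a set is convex if it contains every vertex between two of its members.

\begin{definition}[Radon Number]
A set $P$ is \emph{Radon independent} if disjoint subsets of $P$ have disjoint convex hulls. The \emph{Radon number} $r$ is the largest size of such a set. For the geodesic convexity we write $r(G)$.
\end{definition}

Cliques are Radon independent in the geodesic convexity, so $r(G)\ge\omega(G)$. Apart from small clique numbers, equality holds for chordal graphs \cite{C86} and for Helly graphs \cite{BP}. The related Helly number is better understood: it equals $\omega(G)$ for all weakly modular graphs, which include the bridged graphs \cite{BC96}.

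\begin{question}[Chepoi \cite{C24}]
Is $r(G)$ bounded by a linear function of $\omega(G)$ for bridged graphs, for basis graphs of matroids, and for basis graphs of even $\Delta$-matroids?
\end{question}

\subsection{Bridged Graphs}

A connected graph is \emph{bridged} if it has no isometric cycle of length greater than three \cite{FJ,SC}. These graphs are the $1$-skeleta of the systolic complexes of geometric group theory \cite{C00,JS}.

\begin{framed}
\begin{main}[Main Result I]\label{A}
Every bridged graph $G$ satisfies
\[\omega(G)\le r(G)\le\max\{\omega(G),10\}.\]
\end{main}
\end{framed}

Some exception for small $\omega$ is necessary (Example~\ref{star}).

\begin{open}
What is the smallest constant that can replace $10$ in Theorem~\ref{A}?
\end{open}

\subsection{Basis Graphs}

The vertices of the \emph{basis graph} of a matroid are its bases. Two bases are adjacent when their symmetric difference has size two. Call a connected component of a matroid \emph{nontrivial} if it has at least two elements.

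\begin{framed}
\begin{main}[Main Result II]\label{B}
Let $G$ be the basis graph of a matroid with $c\ge1$ nontrivial components. Put $\omega=\omega(G)$ and $L=\ln(2c\omega^2)$. Then
\[\max\{\omega,\log_2c\}\le r(G)\le\omega+2\sqrt{\omega L}+4L.\]
In particular, $r(G)=\Theta(\omega+\log c)$, and $r(G)=\omega+O(\sqrt{\omega\log\omega})$ for connected matroids.
\end{main}
\end{framed}

The lower bound is the familiar estimate for hypercubes. It already answers the last two parts of the question in the negative (Example~\ref{cube}). The substance of the theorem is the upper bound.

\begin{open}
Is $r=O(\omega)$ for basis graphs of \emph{connected} even $\Delta$-matroids?
\end{open}

\subsection{Complete Minors}

The \emph{Hadwiger number} $\eta(G)$ is the largest order of a complete minor of $G$. Duchet and Meyniel \cite{DM} proved that every graph convexity has Helly number at most $\eta$ and Radon number at most $2\eta$. Their first bound is tight. We show that the factor two in the second is unnecessary.

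\begin{framed}
\begin{main}[Main Result III]\label{C}
Every graph convexity on a graph with Hadwiger number $\eta$ satisfies
\[r\le\eta+O(\eta^{7/8}).\]
\end{main}
\end{framed}

Complete graphs have $r=\eta$, and Example~\ref{tri} has $r\ge\eta+1$. We do not determine the optimal error term.

\begin{open}
Does $r\le\eta+1$ hold for every graph convexity?
\end{open}

\paragraph{Organization.}
Section~\ref{s2} proves Theorem~\ref{A}. Section~\ref{s3} gives examples that mark the limits of our bounds. Section~\ref{s4} proves Theorems~\ref{B} and~\ref{C}, and Section~\ref{s5} comments on the topological step.

\section{Main Proof}\label{s2}

Throughout this section, $G$ is bridged, $d$ is its path metric, and $P$ is Radon independent. We abbreviate $A\cup\{p\}$ to $A+p$.

The proof has three steps. The first, which is topological, finds two hulls that touch.

\begin{proposition}\label{edge}
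Any eight points of $P$ can be partitioned into sets $A,B$ such that an edge joins $\conv(A)$ to $\conv(B)$.
\end{proposition}

The second turns this edge into a triangle.

\begin{proposition}\label{triangle}
Let $A,B,R\subseteq P$ be pairwise disjoint, with $|R|\ge3$. If $u\in\conv(A)$ and $v\in\conv(B)$ are adjacent, then they have a common neighbor in $\conv(R)$.
\end{proposition}

The third turns the triangle into a large clique.

\begin{proposition}\label{clique}
Suppose that $P=A_1\sqcup A_2\sqcup A_3$ and that there are pairwise adjacent vertices $u_i\in\conv(A_i)$. Then $G$ has a clique of size $|P|$.
\end{proposition}

Theorem~\ref{A} follows. If $|P|\ge11$, apply Proposition~\ref{edge} to eight points of $P$, and Proposition~\ref{triangle} with $R$ the set of all remaining points. Proposition~\ref{clique} then gives $|P|\le\omega(G)$.

We use the following known facts. The \emph{clique complex} of a graph has its cliques as simplices.
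\begin{enumerate}
\item[(F1)] A bridged graph has no induced cycle of length four or five, and its clique complex is simply connected \cite{C00}.
\item[(F2)] In a bridged graph, adjacent vertices $u,v$ with $d(u,p)=d(v,p)$ have a common neighbor closer to $p$. This is the triangle condition; see \cite{BC08}.
\item[(F3)] In a bridged graph, the set of vertices within any given distance of a convex set is convex \cite{FJ,SC}.
\item[(F4)] If a connected graph has no induced cycle of length four or five, then the universal cover of its clique complex is contractible \cite{JS}. In particular, the complex has $\pi_2=0$.
\end{enumerate}
A nonempty convex set induces an isometric subgraph, which is therefore bridged.

The next proof builds a map one skeleton at a time, keeping each face inside the hull of its vertices. This device appears in \cite{M}, and was used to bound Radon numbers of extremal classes in \cite{CCHMY}.

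\begin{proof}[Proof of Proposition~\ref{edge}]
Label the eight points $p_s$, for $s\in\{-1,1\}^3$, and put
\[C_{i,\varepsilon}=\conv\{p_s:s_i=\varepsilon\}\qquad(i=1,2,3,\ \varepsilon=\pm1).\]
The sets $C_{i,1}$ and $C_{i,-1}$ are disjoint. Suppose that for every $i$ no edge joins them. Let $Y$ be the clique complex of the subgraph induced on the union of the six sets. This subgraph is connected, so $\pi_2(Y)=0$ by (F1) and (F4).

Define $f\colon[-1,1]^3\to Y$ as follows. Send each corner $s$ to $p_s$, and each edge $st$ to a path in $\conv\{p_s,p_t\}$. By (F1), extend $f$ over the facet $y_i=\varepsilon$ within the clique complex of $C_{i,\varepsilon}$. Since $\pi_2(Y)=0$, the map extends over the solid cube.

Next define $g\colon Y\to\mathbb R^3$. For each vertex, choose one set $C_{i,\varepsilon}$ containing it, and send the vertex to $\varepsilon e_i$. Extend linearly on simplices. By our supposition, no simplex receives both $e_i$ and $-e_i$. Hence $g$ has no zero.

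If $y_i=\varepsilon$, then $f(y)$ lies in a simplex with no vertex in $C_{i,-\varepsilon}$. Thus $h=g\circ f$ satisfies $y_ih_i(y)\ge0$ whenever $|y_i|=1$. By the Poincar\'e--Miranda theorem, every continuous map $[-1,1]^3\to\mathbb R^3$ with this property has a zero. This is a contradiction.
\end{proof}

For the other two steps we need two lemmas.

\begin{lemma}\label{fan}
Let $A,B\subseteq P$ be disjoint, and let $u\in\conv(A)$ and $v\in\conv(B)$ be adjacent. Then every $p\in P\setminus(A\cup B)$ is equidistant from $u$ and $v$. Let $W(p)$ be the set of their common neighbors that are closer to $p$ than they are. Then:
\begin{enumerate}
\item $\emptyset\ne W(p)\subseteq\conv(A+p)\cap\conv(B+p)$.
\item If $p\ne q$, $w\in W(p)$ and $w'\in W(q)$, then $w$ and $w'$ are distinct and adjacent, and $d(w',p)=d(w,p)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$, say, were closer to $p$ than $u$ is, it would lie in $\conv(A+p)\cap\conv(B)$. So the distances agree, and (F2) gives $W(p)\neq\emptyset$. Each member of $W(p)$ is between $p$ and $u$, and between $p$ and $v$. This proves the first item.

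Since $\conv(A+p)$ and $\conv(B+q)$ are disjoint, so are $W(p)$ and $W(q)$. If $w$ and $w'$ were nonadjacent, then $v$ would be between them, and hence in $\conv(A+p+q)$, which is impossible. Finally, $d(w',p)\le d(w,p)$ would put $w'$ in $W(p)$.
\end{proof}

The second lemma is the projection property of systolic complexes \cite{JS}. We include its short proof.

\begin{lemma}\label{proj}
If every vertex of a clique $\sigma$ is at distance exactly one from a convex set $K$, then some vertex of $K$ is adjacent to all of $\sigma$.
\end{lemma}

\begin{proof}
Choose $z\in K$ with the most neighbors in $\sigma$, and suppose that it is not adjacent to $v\in\sigma$. Then $d(v,z)=2$. Let $x\in K$ be a neighbor of $v$. Since $v\notin K$, convexity gives $d(x,z)\le2$.

There is a common neighbor $z'\in K$ of $v$ and $z$. Indeed, if $d(x,z)=1$, take $z'=x$. Otherwise apply (F2) to the edge $vx$ and the vertex $z$. For every neighbor $v'\in\sigma$ of $z$, the cycle $zv'vz'$ has a chord, which must be $v'z'$. So $z'$ has more neighbors in $\sigma$ than $z$, a contradiction.
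\end{proof}

\begin{proof}[Proof of Proposition~\ref{triangle}]
Choose distinct $p_1,p_2,p_3\in R$ and $w_i\in W(p_i)$. By Lemma~\ref{fan}, the $w_i$ form a triangle, and $w_i$ is between $w_j$ and $p_i$ for $j\ne i$. Let $s=\min_i d(w_i,\conv(R))$. If $s=0$ we are done, so suppose that $s\ge1$.

The ball of radius $s$ around $\conv(R)$ is convex by (F3). It contains some $w_j$ and all $p_i$, and hence all $w_i$. Let $K$ be the ball of radius $s-1$. Lemma~\ref{proj} gives a vertex $z\in K$ adjacent to $w_1,w_2,w_3$. As $w_i\notin K$, it is not between $z$ and $p_i$. Therefore
\begin{equation}\label{close}
d(z,p_i)\le d(w_i,p_i)\qquad(i=1,2,3).
\end{equation}
In particular $z\ne u,v$, and $z$ is between $w_2$ and $p_1$. It follows that
\[z\in\conv(A+p_1+p_2)\cap\conv(B+p_1+p_2).\]
If $z$ were not adjacent to $u$, then $w_3$ would be between them. It would then lie in both $\conv(A+p_1+p_2)$ and $\conv(B+p_3)$, which are disjoint. So $z$ is adjacent to $u$, and likewise to $v$. Now \eqref{close} gives $z\in W(p_1)\cap W(p_2)$, contrary to Lemma~\ref{fan}.
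\end{proof}

\begin{proof}[Proof of Proposition~\ref{clique}]
For $p\in A_i$, define $W(p)$ as in Lemma~\ref{fan}, using the other two parts and the edge opposite $u_i$. We claim that $W(p)$ meets $\conv(A_i)$.

Say $i=1$. If $u_1\in W(p)$, there is nothing to prove. Otherwise any $w\in W(p)$ is closer to $p$ than $u_1$ is. Both $w$ and $u_1$ lie in $\conv(A_1\cup A_2)$, while their common neighbor $u_3$ does not. Hence they are adjacent. So $w$ is between $u_1$ and $p$, which proves the claim.

Choose $w_p\in W(p)\cap\conv(A_i)$ for every $i$ and every $p\in A_i$. Points in the same part give distinct adjacent vertices, by Lemma~\ref{fan}. Now take points in different parts, say $p\in A_1$ and $q\in A_2$. Then $w_p\ne w_q$, since they lie in disjoint hulls. They are adjacent, since their common neighbor $u_3$ is outside $\conv(A_1\cup A_2)$. Thus the $w_p$ form a clique of size $|P|$.
\end{proof}

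\section{Examples}\label{s3}

\begin{example}[Star]\label{star}
The star $K_{1,3}$ is bridged and has $\omega=2$. Its three leaves are Radon independent. So $r=\omega$ does not hold for all bridged graphs.
\end{example}

\begin{example}[Hypercube]\label{cube}
The direct sum of $c$ two-element circuits has the $c$-dimensional hypercube as its basis graph. Here $\omega=2$, while $r\ge\log_2c$ by Theorem~\ref{B}. The bases of a matroid form an even $\Delta$-matroid with the same basis graph. So in neither family is $r$ bounded by any function of $\omega$.
\end{example}

\begin{example}[Missing triangle]\label{tri}
Let $t\ge2$, and delete the edges of a triangle $abc$ from $K_{t+2}$. Fix a fourth vertex $m$. Call a set convex if it contains $m$ or contains at most one of $a,b,c$. This is a graph convexity.

The $t+1$ vertices other than $m$ are Radon independent, because two disjoint sets cannot both contain two of $a,b,c$. Deleting one vertex or contracting one edge leaves two of $a,b,c$ nonadjacent. Hence $\eta=t$ and $r\ge\eta+1$.
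\end{example}

\section{Proofs of the Remaining Theorems}\label{s4}

\subsection{Basis Graphs}

Let $M$ be the matroid in Theorem~\ref{B}. Removing loops and coloops does not change $G$, so assume that there are none. Let $n$ be the number of elements.

All circuits have size at most $\omega$. Indeed, if $C$ is a circuit, $e\in C$, and $B$ is a basis containing $C-e$, then the bases $B+e-f$, for $f\in C$, form a clique. By duality, the same bound holds for cocircuits.

Lemos and Oxley \cite{LO} proved that a connected matroid with at least two elements, largest circuit size $a$ and largest cocircuit size $b$ has at most $ab/2$ elements. Hence $n\le c\omega^2/2$, and $\ln(2n+1)\le L$.

We first describe the convex hulls. The distance between bases $B$ and $B'$ is $|B\setminus B'|$, so a shortest path exchanges only elements of $B\triangle B'$. In particular, the bases containing a given element form a convex set, and so do those avoiding it.

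\begin{lemma}\label{hull}
If $\mathcal B$ is a nonempty family of bases, then $\conv(\mathcal B)$ contains every basis $B$ with $\bigcap\mathcal B\subseteq B\subseteq\bigcup\mathcal B$.
\end{lemma}

\begin{proof}
Choose $X\in\conv(\mathcal B)$ nearest to $B$. If $X\ne B$, there is a basis $X-a+b$ with $a\in X\setminus B$ and $b\in B\setminus X$. Some member of $\mathcal B$ avoids $a$, and some member contains $b$. Exchanging towards these members gives bases $X-a+b'$ and $X-a'+b$ in $\conv(\mathcal B)$. The basis $X-a+b$ equals one of the two or is between them. This contradicts the choice of $X$.
\end{proof}

The next lemma is in the spirit of Karger's work on sampling in matroids \cite{K}, but here the sampled elements are not independent.

\begin{lemma}\label{sample}
Let $N$ be a matroid whose cocircuits have size at most $\omega$. Let $Z_1,\dots,Z_k$ be bases of $N$, where $k\ge\omega$, and put
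\[\Pi=\prod_{t=\omega+1}^k\Bigl(2-\frac\omega t\Bigr).\]
Color the bases red or blue, independently and uniformly. Then the elements that lie in bases of both colors span $N$ with probability at least $1-\rk(N)/\Pi$.
\end{lemma}

\begin{proof}
Put $\df(S)=\rk(N)-\rk(S)$. At most $\omega\df(S)$ elements lie outside the span of $S$. To see this, extend a basis of $S$ to a basis of $N$. The fundamental cocircuits of the $\df(S)$ added elements cover all elements outside that span.

For $A\subseteq[k]$, let $U_A$ be the set of elements lying in bases of both colors among the $Z_j$ with $j\in A$. Fix $i\in A$, and let $U'_A$ be the corresponding set after the color of $Z_i$ is flipped. Let $s_i$ count the elements of $Z_i$ that lie outside the span of $U_A$ and in no other $Z_j$ with $j\in A$. By the previous paragraph,
\[\sum_{i\in A}s_i\le\omega\df(U_A).\]
An element shared by $Z_i$ and another such $Z_j$ belongs to $U_A\cup U'_A$. Since $Z_i$ spans $N$, we get $\df(U_A\cup U'_A)\le s_i$. Also $U_{A-i}\subseteq U_A\cap U'_A$. Submodularity of the rank gives
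\[\df(U_A)+\df(U'_A)\le s_i+\df(U_{A-i}).\]
Let $R_t$ be the expectation of $\df(U_A)$ over the coloring and a uniformly random $t$-set $A$. Averaging also over $i\in A$, we obtain
\[2R_t\le\frac\omega tR_t+R_{t-1}.\]
Thus $R_k\le R_\omega/\Pi\le\rk(N)/\Pi$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $k=r(G)$ Radon independent bases, and color them at random, with color classes $\mathcal R$ and $\mathcal B$. Put
\[X=\Bigl(\bigcap\mathcal R\Bigr)\cup\Bigl(\bigcap\mathcal B\Bigr),\qquad U=\Bigl(\bigcup\mathcal R\Bigr)\cap\Bigl(\bigcup\mathcal B\Bigr).\]
Apply Lemma~\ref{sample} to $M$, and to its dual with the complementary bases. Except with probability at most $n/\Pi$, the set $U$ is spanning and $X$ is independent.

If both colors occur, then $X\subseteq U$ unless some element lies in all bases of one color and in none of the other. Each element excludes at most two colorings in this way, and two further colorings are monochromatic. Since $\Pi\le2^{k-1}$, the total probability of failure is at most
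\[\frac n\Pi+(n+1)2^{1-k}\le\frac{2n+1}\Pi.\]
If nothing fails, there is a basis $B$ with $X\subseteq B\subseteq U$. By Lemma~\ref{hull} it lies in $\conv(\mathcal R)\cap\conv(\mathcal B)$, which is impossible. Therefore $\Pi\le2n+1$.

Write $k=\omega+x$. Since $\ln(1+y)\ge y/2$ on $[0,1]$,
\[L\ge\ln\Pi\ge\sum_{j=1}^x\frac j{2k}\ge\frac{x^2}{4(\omega+x)}.\]
Solving for $x$ gives $x\le2\sqrt{\omega L}+4L$.

For the lower bound, let $k=\lfloor\log_2c\rfloor+1$. Assign a separate component of $M$ to each of the $2^{k-1}-1$ partitions $\{I,J\}$ of $[k]$ into two nonempty parts. Choose bases $B_1,\dots,B_k$ so that, in this component, the $B_i$ with $i\in I$ agree with one basis and those with $i\in J$ agree with a different one. Some element then lies in all of the former and none of the latter, so their hulls are disjoint. The $k$ bases are thus Radon independent.
\end{proof}

\subsection{Complete Minors}

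Fix an arbitrary graph convexity on $G$.

\begin{definition}[Frames]
A \emph{frame} is a graph $\Gamma$ with $V(\Gamma)\subseteq V(G)$ in which disjoint cliques have disjoint convex hulls. Its edges need not be edges of $G$. A \emph{median} of a triangle $abc$ of $\Gamma$ is a vertex of $\conv(ab)\cap\conv(bc)\cap\conv(ac)$. A triangle is \emph{pinched} if it has a median.
\end{definition}

The complete graph on a Radon independent set is a frame, and so is every subgraph of a frame. The first lemma says that only pinched triangles can prevent a frame from being a minor. Similar statements are known for bipartite and subdivided graphs; see \cite{BLR,BKT}.

\begin{lemma}\label{minor}
A frame with no pinched triangle is a minor of $G$.
\end{lemma}

\begin{proof}
For $v\in V(\Gamma)$, let $B_v$ be the union of $\conv(v)$ and the sets $\conv(vu)\cap\conv(vw)$, over distinct neighbors $u,w$ of $v$. Each of these sets is connected and contains $v$, so $B_v$ is connected.

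The set $B_v$ avoids $\conv(\sigma)$ for every vertex or edge $\sigma$ of $\Gamma$ not containing $v$. Indeed, if $\conv(\sigma)$ meets $\conv(vu)\cap\conv(vw)$, the frame property forces $\sigma=uw$, and then $vuw$ is pinched. For $v'\ne v$, every point of $B_{v'}$ lies in such a hull. So the sets $B_v$ are pairwise disjoint.

For each edge $uv$, take a shortest path from $B_u$ to $B_v$ inside $\conv(uv)$. Its interior avoids all the sets $B_w$. The interiors for disjoint edges are disjoint by the frame property. For edges sharing $v$, a common vertex would lie in $B_v$. These sets and paths form the required minor.
\end{proof}

The second lemma removes a pinched triangle by a variant of the $\Delta$--$Y$ transformation.

\begin{lemma}\label{split}
Let $m$ be a median of a triangle $abc$ in a frame $\Gamma$. Then $m\notin V(\Gamma)$. Delete the edges $ab,bc,ac$, and join $m$ to $a,b,c$ and to all common neighbors of the three. The result is a frame.
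\end{lemma}

\begin{proof}
Every vertex of $\Gamma$ avoids one edge of the triangle, and hence its hull. So $m\notin V(\Gamma)$.

It suffices to consider disjoint cliques $\sigma\ni m$ and $\tau$ of the new graph. Each contains at most one of $a,b,c$. So some edge $e$ of the triangle avoids $\tau$ and contains $\sigma\cap\{a,b,c\}$. Then $(\sigma-m)\cup e$ is a clique of $\Gamma$ disjoint from $\tau$, and its hull contains $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $k=r$. We show that $\eta\ge k-O(k^{7/8})$. We may assume that $k\ge6$ and $\eta<k$. Put $\lambda=\lfloor(k/6)^{1/8}\rfloor$. Let $\delta(v)$ denote the number of other vertices not adjacent to $v$ in the current frame.

\medskip\noindent\emph{Step 1: a clique without pinched triangles.}
We maintain a frame $\Gamma$ and a clique $Q$ in it. Initially $\Gamma$ is complete on $k$ Radon independent points, and $Q=V(\Gamma)$. Repeat the following while possible.
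\begin{enumerate}
\item[(a)] If some $v\in Q$ has $\delta(v)>\lambda^2$, remove it from $Q$, keeping it in $\Gamma$.
\item[(b)] Otherwise, if $Q$ contains a pinched triangle $abc$, name its vertices so that $\delta(a)$ is the smallest of the three values. Apply Lemma~\ref{split}, and replace $b,c$ in $Q$ by the median $m$.
\end{enumerate}
Each move decreases $|Q|$ by one, so there are at most $k$ moves.

Consider $\Phi=\sum_{v\in Q}\sqrt{\delta(v)}$, which starts at zero. In move (b), the old values satisfy
\[\delta(m)\le\delta(a)+\delta(b)+\delta(c)\le\bigl(\sqrt{\delta(b)}+\sqrt{\delta(c)}\bigr)^2.\]
The value $\delta(a)$ increases by two, and the other terms are unchanged. So (b) increases $\Phi$ by at most $\sqrt2$. Move (a) decreases it by more than $\lambda$, and thus occurs $O(k/\lambda)$ times. Since (b) preserves $|V(\Gamma)|+|Q|$, we end with
\begin{equation}\label{count}
|V(\Gamma)|+|Q|\ge2k-O(k/\lambda).
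\end{equation}
Each move creates at most $3\lambda^2+3\le6\lambda^2$ non-edges. So at most $12k/\lambda$ vertices have $\delta>\lambda^3$. Delete them; \eqref{count} still holds.

\medskip\noindent\emph{Step 2: the other pinched triangles.}
Let $\mathcal T$ be a maximal family of pinched triangles in which every vertex occurs at most $\lambda$ times. We claim that $|\mathcal T|<200k$.

Suppose not. Color the vertices of $\Gamma$ with two colors at random, and let $\mathcal T_i$ consist of the members of $\mathcal T$ entirely of color $i$. Counting ordered pairs of disjoint triangles,
\[\mathbb E\bigl[|\mathcal T_1||\mathcal T_2|\bigr]\ge\frac{|\mathcal T|(|\mathcal T|-3\lambda)}{64}\ge3k|\mathcal T|.\]
Fix a coloring in which both families have at least $3k$ members.

Form a bipartite graph $H$ by joining $T\in\mathcal T_1$ to $T'\in\mathcal T_2$ when $T\cup T'$ is a clique of $\Gamma$. Represent each triangle by one of its medians. We check that this makes $H$ a frame. Two disjoint cliques of $H$ involve at most two triangles of each color, and any two distinct triangles contain disjoint edges. So we can select pairwise disjoint edges, one from each triangle involved. The selected edges give two disjoint cliques of $\Gamma$ whose hulls contain the respective medians. In particular, the medians are distinct. By Lemma~\ref{minor}, $H$ is a minor of $G$.

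Every vertex of $H$ has at most $D=3\lambda^4$ non-neighbors on the opposite side, and $D^2+D\le2k$. We greedily choose $k$ disjoint edges $T_iT'_i$ of $H$, any two of them joined by an edge. Given fewer than $k$, take an unused $T\in\mathcal T_1$. Among its possible partners, fewer than $k$ are used and at most $D$ are not adjacent to it. At most $D$ earlier $T'_i$ are not adjacent to $T$, and for each of them we exclude the non-neighbors of $T_i$. In total fewer than $k+D+D^2\le3k$ partners are excluded, so we can continue. Contracting the chosen edges gives a $K_k$ minor, contrary to $\eta<k$. The claim follows.

Delete from $\Gamma$ and $Q$ the at most $600k/\lambda$ vertices that occur exactly $\lambda$ times in $\mathcal T$. By maximality, every remaining pinched triangle belongs to $\mathcal T$. Delete all edges of these triangles that are not contained in $Q$. Since no pinched triangle lies within $Q$, none survives. Now $Q$ is still a clique, \eqref{count} holds, and $\delta\le\lambda^3+2\lambda$ everywhere.

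\medskip\noindent\emph{Step 3: pairing.}
Greedily match the vertices outside $Q$ into adjacent pairs with no common non-neighbor. Each vertex has $O(\lambda^6)$ unsuitable partners, so $O(\lambda^6)$ vertices stay unmatched. Every pair is adjacent to every other vertex of $\Gamma$. Contracting the pairs and applying Lemma~\ref{minor}, we get
\[\eta\ge|Q|+\frac{|V(\Gamma)|-|Q|}2-O(\lambda^6)\ge k-O(k/\lambda+\lambda^6)=k-O(k^{7/8}).\qedhere\]
\end{proof}

\section{Discussion of the Main Proof}\label{s5}

Topological bounds on Radon numbers usually come from a dimension count. Chase, Chornomaz, Hanneke, Moran and Yehudayoff \cite{CCHMY} prove $r\le2d+1$ for extremal classes whose cube complex has dimension $d$. Their argument adapts to the clique complex of a bridged graph, which has dimension $\omega-1$ and in which convex sets are contractible. This already gives a linear bound, $r\le2\omega-1$, but it loses a factor of two.

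Proposition~\ref{edge} asks for less: the two hulls only have to be adjacent. In return, eight points suffice whatever the dimension. The reason is that (F4) applies to all connected induced subgraphs, convex or not. The clique number enters only at the last step, where a clique is constructed with one vertex for each point of $P$.

\end{document}
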